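\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Zeros of the hadronic decay amplitudes of the $2D$ $D_s$ resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hadronic decays of the $2D$ $D_s$ resonances are analyzed in the $^3P_0$ model, with the oscillator wave function of the parent replaced by the exact eigenfunction of a Cornell potential. We prove that an eigenfunction with $n$ nodes is a superposition of Gaussians whose weight changes sign exactly $n$ times. For a parent with orbital momentum $L$ and two Gaussian ground-state daughters, the decay amplitudes in the waves $L+1$ and $L-1$ then have at most $n$ and $n+1$ zeros. For the $2D$ states the zeros are classified completely, and the $P$ and $F$ waves never vanish together. The $DK$, $D^*K$ and $DK^*$ widths of $D_s(2^3D_3)$ obey an inequality that contains no parameter of the potential. Some published oscillator widths are corrected, and the decays of $D_s(2^3D_1)$ to $D_2^*(2460)K$ and $D(2750)K$ are also treated.
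\end{abstract}
\maketitle

\section{Introduction}

The known $D_s$ spectrum now extends beyond $3$ GeV. $D^*_{s1}(2700)$, $D^*_{s1}(2860)$ and $D^*_{s3}(2860)$ are usually placed in the $2S$ and $1D$ multiplets, and the recently observed $D_{s1}(2933)$ is a $2P$ candidate. Ref.~\cite{NWZ} reviews the data. The four $2D$ states are still missing.

Ge, Ye and Zhang~\cite{GYZ} computed the decays of these states in the $^3P_0$ model with simple harmonic oscillator (SHO) wave functions. Other calculations use relativized quark models~\cite{Song,GM}, the chiral quark model~\cite{NLZ} and, most recently, an unquenched quark model~\cite{NWZ}. The predictions differ widely. The partial widths of $D_s(2^3D_3)$ in Table~5 of Ref.~\cite{GYZ} add up to about $0.8$ GeV, while its total width in Ref.~\cite{NWZ} is $31$ MeV.

One source of uncertainty is the radial node, which can make an amplitude vanish at particular momenta. This effect goes back to Le Yaouanc et al.~\cite{LY77}, and it was examined for $\chi_{c0}(2P)$ in Ref.~\cite{Duan}. For an SHO parent the amplitude is a polynomial times a Gaussian~\cite{RSB,BCPS}, so its zeros are easy to find. However, the numerical study of Zhang and Luo~\cite{ZL} shows that SHO and potential-model wave functions can give very different widths. The angular momentum relations of Burns~\cite{Burns} hold for any wave function, but they do not constrain the momentum dependence.

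For a realistic potential the amplitude is the overlap of a function not known in closed form with an oscillating kernel. To our knowledge, no bound on its number of zeros has been given. Here we prove such a bound for the Cornell potential~\cite{Cornell} and every radial excitation, and we derive its consequences for the $2D$ $D_s$.

Section II sets up the model and the decay modes. Section III contains the theorems, their proofs and the resulting widths. Section IV gives the conclusions and the limits of the analysis.

\section{$^3P_0$ MODEL AND DECAY MODES OF THE $2D$ $D_s$ RESONANCES}

In the $^3P_0$ model~\cite{Micu,LY73} a created $q\bar q$ pair turns $A(c\bar s)$ into $B(c\bar q)$ and $C(q\bar s)$. Let $\bm P$ be the momentum of $B$ in the rest frame of $A$. The spatial overlap is
\begin{align}
\bm I=\int d^3p\,&(\bm p-\bm P)\,\phi_A(\bm p)\nonumber\\
&\times\phi_B^*(\bm p-h_B\bm P)\,\phi_C^*(\bm p-h_C\bm P),
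\label{overlap}
\end{align}
where $h_B=m_c/(m_c+m_q)$ and $h_C=m_s/(m_s+m_q)$.

As in Ref.~\cite{GYZ}, the ground-state daughters are Gaussians, $\phi=(\pi\beta^2)^{-3/4}e^{-p^2/2\beta^2}$. Their product is $(\pi\beta_B\beta_C)^{-3/2}e^{-\delta P^2}e^{-(\bm p-\bm Q)^2/2b^2}$, with $\bm Q=h\bm P$ and
\begin{gather}
\frac1{b^2}=\frac1{\beta_B^2}+\frac1{\beta_C^2},\qquad
h=b^2\Big(\frac{h_B}{\beta_B^2}+\frac{h_C}{\beta_C^2}\Big),\nonumber\\
\delta=\frac{(h_B-h_C)^2}{2(\beta_B^2+\beta_C^2)}.
\end{gather}
Note that $0<h_C<h<h_B<1$. We also set $\kappa=(1-h)/h$.

The parent has the normalized wave function $r^L\psi(r)Y_{LM}$, with $\psi(0)>0$ and $n$ nodes. It solves the Schr\"odinger equation with reduced mass $\mu$ and
\begin{equation}
V(r)=V_0+Tr-\alpha/r,\qquad T>0,\quad\alpha\ge0 .
\end{equation}
In the length unit $(2\mu T)^{-1/3}$, and with $d=2L+3$,
\begin{equation}
\psi''+\frac{d-1}{r}\psi'=W\psi,\qquad W=r-\frac ar-\epsilon .
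\label{ode}
\end{equation}
Here $a=2\mu\alpha(2\mu T)^{-1/3}$ and $\epsilon=2\mu(E-V_0)(2\mu T)^{-2/3}$.

We assume throughout that the levels of the partial wave $L$ lie above $V_0$, so that $\epsilon>0$. By Hardy's inequality this holds if $(L+\frac12)^2/r^2+r-a/r\ge0$ for all $r$, that is, if $a\le3[(2L+1)^2/8]^{2/3}$. For $L=2$, $\mu=0.40$ GeV and $T=0.18$ GeV$^2$, this covers all $\alpha\le4$, far beyond the physical range.

We call $c$ the \emph{weight} of a function $\chi$ if
\begin{equation}
\chi(r)=\int_0^\infty c(t)\,e^{-tr^2}dt\qquad(r>0),
\end{equation}
where $c$ is smooth, is bounded together with its derivatives, and vanishes to all orders at $t=0$. A weight is unique. It is the continuous counterpart of the coefficients in the Gaussian expansion method~\cite{GEM}. We show below that $\psi$ has a weight $c$.

The Gaussian integrals in Eq.~(\ref{overlap}) then give
\begin{gather}
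\bm I=(-i)^LZ\,\nabla_Q\big[w(Q)\,Q^LY_{LM}(\hat Q)\big],\nonumber\\
w(Q)=\int_0^\infty c(t)\,x^{-L-3/2}e^{-\omega Q^2/2}dt,
\label{w}
\end{gather}
with
\begin{gather}
x=b^2+2t,\qquad \omega=\frac1x+\frac{\kappa}{b^2},\nonumber\\
Z=b^2\Big(\frac{2b^2}{\beta_B\beta_C}\Big)^{3/2}e^{-\delta P^2+\kappa Q^2/2b^2}.
\end{gather}
To obtain this, replace $\bm p-\bm P$ by $b^2\nabla_Q-\kappa\bm Q$ acting on $e^{-(\bm p-\bm Q)^2/2b^2}$. By the gradient formula, the waves $L+1$ and $L-1$ have the amplitudes
\begin{align}
A_+&=Z\,Q^Lw',\nonumber\\
A_-&=Z\,Q^{L-1}\big[Qw'+(2L+1)w\big].
\label{amps}
\end{align}

For the $2D$ states, $L=2$ and $n=1$. With the pair-creation strength $\gamma$ normalized as in Ref.~\cite{GYZ}, define
\begin{equation}
\{\mathcal P,\mathcal F\}=\frac{\gamma^2PE_BE_C}{24M_A}\,\{A_-^2,A_+^2\}.
\label{PF}
\end{equation}
Table~\ref{tab1} gives the widths per charge mode. A $2^-$ state is written as $\cos\theta|2^1D_2\rangle+\sin\theta|2^3D_2\rangle$, and for a suitable relative phase $n_\pm=(\sqrt2\cos\theta\pm\sqrt3\sin\theta)^2/5$.

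The coefficients are the standard ones~\cite{BCPS,Burns}. Kaon emission acts on the light antiquark as $\bm\sigma\cdot\bm I$, so light angular momentum $j=3/2$ gives $A_-$ and $j=5/2$ gives $A_+$. For $J=1,3$ the fraction going to $DK$ is $(2j+1)/(4J+2)$. The $DK^*$ column follows by exchanging the two spins. Completeness of the final spin states makes each row add up to $(8\mathcal P+12\mathcal F)/5$, which fixes the last column.

\begin{table*}[t]
\caption{Widths of the $2D$ $D_s$ states. $\mathcal P$ and $\mathcal F$ are evaluated with the momentum and the parameters of each channel.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
State&$DK$&$D^*K$&$DK^*$&$D^*K^*$\\\hline
$2^3D_1$&$\frac23\mathcal P$&$\frac13\mathcal P$&$\frac13\mathcal P$&$\frac4{15}\mathcal P+\frac{12}5\mathcal F$\\
$2^-$&$0$&$n_+\mathcal P+(1-n_+)\mathcal F$&$n_-\mathcal P+(1-n_-)\mathcal F$&$\frac{4-2\sin^2\theta}5\mathcal P+\frac{6+2\sin^2\theta}5\mathcal F$\\
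$2^3D_3$&$\frac37\mathcal F$&$\frac47\mathcal F$&$\frac47\mathcal F$&$\frac85\mathcal P+\frac{29}{35}\mathcal F$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{HADRONIC DECAYS OF $2D$ $D_s$ RESONANCES}

We use Descartes' rule for Laplace integrals~\cite{PS}. If a nonzero function changes sign $N$ times, its Laplace transform has at most $N$ real zeros, counted with multiplicity, in the region of absolute convergence. This rule shows at once that $c$ changes sign \emph{at least} $n$ times. To control the amplitudes we need the opposite inequality.

\subsection{Gaussian weights of the Cornell states}

\begin{theorem}\label{t1}
The function $\psi$ has a weight with exactly $n$ sign changes. If $L\ge1$ and $\lambda>0$, then
\begin{equation}
\xi=r\psi'+(2L+1-\lambda r^2)\psi
\end{equation}
has a weight with exactly $n+1$ sign changes.
\end{theorem}

The proof uses two lemmas. The first adapts Kwa\'snicki's factorization of bell-shaped functions~\cite{Kw} to a polynomial multiple of the Laplace transform of a generalized gamma convolution~\cite{Bon}. The second uses Hille's Green transform~\cite{Hille}.

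\begin{lemma}\label{l1}
Let $\chi$ be entire and real on the real axis, with $\chi(0)>0$. Suppose that

(a) its only zeros with ${\rm Re}\,r\ge0$ are $N$ simple zeros $r_1,\dots,r_N>0$;

(b) ${\rm Im}(r\chi'/\chi)\le0$ on the positive imaginary axis;

(c) $r\chi'/\chi=-r^{3/2}[1+o(1)]$ as $r\to\infty$ in ${\rm Re}\,r\ge0$.

Put $s=r^2$ and $\Pi(s)=\prod_j(1-s/r_j^2)$, and write $\chi=\chi(0)\Pi(s)f(s)$. Then $\chi$ has a weight with exactly $N$ sign changes, and $f$ has a nonnegative weight.
\end{lemma}

\noindent\emph{Proof. Step 1: representation of $f$.} By (a), $f'/f$ is analytic in the $s$ plane cut along the negative axis. It is $O(|s|^{-1/2})$ at zero and, by (c), $O(|s|^{-1/4})$ at infinity. Cauchy's formula gives $f'/f=-\int_0^\infty dU(\nu)/(s+\nu)$, where $U(0)=0$ and
\begin{equation}
\frac{dU}{d\nu}=-\frac1{2\pi\nu}\,{\rm Im}\frac{r\chi'}{\chi}\bigg|_{r=i\sqrt\nu}.
\end{equation}
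Thus $U$ is continuous, nondecreasing by (b), and unbounded by (c). Moreover,
\begin{equation}
f(s)=\exp\Big[-\int_0^\infty\ln(1+s/\nu)\,dU(\nu)\Big].
\end{equation}

Choose $\nu_k$ with $U(\nu_k)=k$, and let $f_M$ be the same expression with the integral stopped at $\nu_M$. For ${\rm Re}\,s\ge0$, the modulus $|1+s/\nu|$ is at least one and decreases with $\nu$. Hence for $M'\ge M$,
\begin{equation}
|f|\le|f_{M'}|\le\prod_{k=1}^M|1+s/\nu_k|^{-1}.
\end{equation}
So $\Pi f$ decreases faster than any power in this half-plane. Laplace inversion along the imaginary axis shows that $\Pi f$ has a weight $c$. By dominated convergence, the inverse transforms $c_M$ of $\Pi f_M$ tend uniformly to $c$.

\emph{Step 2: factorization.} Integrate by parts on each interval between consecutive $\nu_k$, starting from $\nu_0=0$. Up to a positive constant this gives $f_M=S(s)/\prod_{k=1}^{M-1}(s+\nu_k)$, with
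\begin{equation}
S(s)=\frac1{s+\nu_M}\exp\int_0^{\nu_M}\frac{\{U(\nu)\}}{s+\nu}\,d\nu .
\end{equation}
Here $\{U\}\in[0,1)$ is the fractional part of $U$. For ${\rm Im}\,s>0$, the phase of $S$ lies between $-\arg s$ and $-\arg(s+\nu_M)$, so ${\rm Im}\,S<0$. Also, $S$ is analytic off $[-\nu_M,0]$ and behaves as $1/s$ at infinity. By the Nevanlinna representation, $S=\int dm(\nu)/(s+\nu)$ for a probability measure $m$ on $[0,\nu_M]$. Therefore
\begin{equation}
\Pi(s)S(s)=\Pi_1(s)+\int\frac{\Pi(-\nu)\,dm(\nu)}{s+\nu},
\end{equation}
where $\Pi_1$ is a polynomial of degree less than $N$, and $\Pi(-\nu)>0$.

\emph{Step 3: counting.} Take $M\ge N+2$, and let $H$ be the inverse transform of $\Pi S/\prod_{k=1}^N(s+\nu_k)$. For $t>0$,
\begin{equation}
\prod_{k=1}^N(\partial_t+\nu_k)\,H=\int\Pi(-\nu)e^{-\nu t}dm(\nu)>0 .
\end{equation}
Since $\partial_t+\nu=e^{-\nu t}\partial_te^{\nu t}$, Rolle's theorem shows that $H$ has at most $N$ positive zeros.

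Each remaining factor $1/(s+\nu_k)$ replaces $H$ by the solution of $(\partial_t+\nu_k)\tilde H=H$ with $\tilde H(0)=0$. By Rolle's theorem again, $\tilde H$ has no more positive zeros than $H$. So $c_M$ has at most $N$ positive zeros, and its limit $c$ has at most $N$ sign changes. Descartes' rule gives equality.

The same steps with $\Pi$ replaced by $1$ show that $f$ has a nonnegative weight. $\square$

\begin{lemma}\label{l2}
Conditions (a)--(c) hold for $\psi$ with $N=n$. For $L\ge1$ and $\lambda>0$, they hold for $\xi$ with $N=n+1$.
\end{lemma}

\noindent\emph{Proof.} We use the units of Eq.~(\ref{ode}), whose regular solution is entire. Put $z=r\psi'/\psi$. The Liouville--Green approximation of the decaying solution holds uniformly for $|\arg r|\le\pi/2$~\cite{Olver}. It gives $\ln\psi=-\frac23r^{3/2}+O(|r|^{1/2})$ and $z=-r^{3/2}[1+o(1)]$. This proves (c) for $\psi$.

\emph{Step 1: zeros and phase of $\psi$.} On a ray $r=\tau e^{i\vartheta}$ with $0<\vartheta\le\pi/2$, define
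\begin{equation}
\mathcal J=\tau^{d-1}{\rm Im}(\bar\psi\,\partial_\tau\psi)=\tau^{d-2}|\psi|^2\,{\rm Im}\,z .
\end{equation}
Then $\mathcal J(0)=0$, and Eq.~(\ref{ode}) gives
\begin{equation}
\frac{d\mathcal J}{d\tau}=\tau^{d-2}|\psi|^2\big[\tau^2\sin3\vartheta-\epsilon\tau\sin2\vartheta-a\sin\vartheta\big].
\end{equation}
For $\vartheta\ge\pi/3$ the bracket is negative, so $\mathcal J<0$. For $\vartheta<\pi/3$ it changes sign once, from negative to positive. On these rays $\psi$ decays, so $\mathcal J$ first decreases and then increases to the limit zero. Again $\mathcal J<0$ for all $\tau>0$.

Hence $\psi\ne0$ and ${\rm Im}\,z<0$ for $0<\arg r\le\pi/2$. With complex conjugation, this proves (a) and (b) for $\psi$.

\emph{Step 2: zeros of $\xi$.} Write $\xi=\psi(z+\Delta)$ with $\Delta=d-2-\lambda r^2$. We have ${\rm Im}(z+\Delta)<0$ for $0<\arg r\le\pi/2$, so $\xi$ has no nonreal zeros with ${\rm Re}\,r\ge0$.

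The same inequality forces $z+\Delta$ to have a negative derivative on the positive axis, away from its $n$ poles. It starts from $d-2>0$ and tends to $-\infty$ at infinity. It therefore has exactly $n+1$ zeros, all simple. At a node of $\psi$ we have $\xi=r\psi'\ne0$. This proves (a).

\emph{Step 3: phase of $\xi$.} Eliminating $\psi''$ gives
\begin{equation}
\frac{r\xi'}{\xi}=r^2\Big[-\lambda+\frac{W+\lambda(\Delta-2)}{z+\Delta}\Big].
\label{logxi}
\end{equation}
At large $r$ this equals $-r^{3/2}[1+o(1)]$, which is (c).

For (b), set $r=iy$. Then $W=iv-\epsilon$ with $v=y+a/y$, and $\Delta\ge d-2\ge3$. Define
\begin{equation}
\rho=y^{d-2}|\psi|^2,\quad \rho z=X-iY,\quad \Lambda=\int_0^y\rho\,dy' .
\end{equation}
All these functions vanish at $y=0$. With a dot for $d/dy$, Eq.~(\ref{ode}) gives
\begin{gather}
\dot X=y^{d-1}|\dot\psi|^2+\epsilon y\rho,\qquad \dot Y=(y^2+a)\rho,\nonumber\\
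y\dot\rho=(d-2)\rho+2X .
\end{gather}
Hence $X\ge0$, the function $\rho$ increases, and $0\le Y\le yv\Lambda$. Since $\rho$ increases,
\begin{equation}
X\ge\epsilon\int_0^yy'\rho\,dy'\ge\tfrac12\epsilon y\Lambda ,
\end{equation}
and so $\dot\rho\ge\epsilon\Lambda$. Now put $\mathcal D=X+(d-2)\rho-\epsilon y\Lambda$. It vanishes at zero and satisfies $\dot{\mathcal D}\ge(d-3)\epsilon\Lambda\ge0$, so $\mathcal D\ge0$. Finally, Eq.~(\ref{logxi}) gives
\begin{align}
-&\frac{\rho|z+\Delta|^2}{y^2}\,{\rm Im}\frac{r\xi'}{\xi}\nonumber\\
&=v(X+\Delta\rho)+[\lambda(\Delta-2)-\epsilon]Y\ge v\mathcal D\ge0 .
\end{align}
This proves (b). $\square$

Theorem~\ref{t1} follows from the two lemmas. The solvable case $\alpha=0$, $L=0$ provides a check. There $\psi\propto{\rm Ai}(r-\epsilon)/r$, and the contour integral for the Airy function gives
\begin{equation}
c\propto t^{-1/2}e^{\epsilon/4t-1/96t^3}\,{\rm Ai}\Big(\frac1{16t^2}-\epsilon\Big).
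\end{equation}
Since $-\epsilon$ is the $(n+1)$th zero of Ai, this weight changes sign exactly $n$ times.

\subsection{Zeros of the decay amplitudes}

\begin{theorem}\label{t2}
For a Cornell parent with $n$ nodes and any two Gaussian ground-state daughters, $A_+$ has at most $n$ zeros in $P>0$. For $L\ge1$, $A_-$ has at most $n+1$. Zeros are counted with multiplicity.
\end{theorem}

\noindent\emph{Proof.} From Eqs.~(\ref{w}) and (\ref{amps}),
\begin{equation}
A_+=-ZQ^{L+1}\int_0^\infty c\,\omega\,x^{-L-3/2}e^{-\omega Q^2/2}dt .
\label{Aplus}
\end{equation}
For $A_-$, choose $\lambda=b^2/(1-h)$, so that $2t+\lambda=b^2x\omega/\kappa$. The weight of $\xi$ is $c_\xi=(2L+1)c-\partial_t[(2t+\lambda)c]$. An integration by parts gives
\begin{equation}
A_-=-\frac{\kappa Z}{b^2}Q^{L-1}\int_0^\infty c_\xi\,x^{-L-1/2}e^{-\omega Q^2/2}dt .
\label{Aminus}
\end{equation}
The boundary terms vanish, and both integrals converge absolutely. Since $\omega$ is positive and strictly decreasing in $t$, they are Laplace transforms in the variable $Q^2/2$. Theorem~\ref{t1} and Descartes' rule give the bounds. $\square$

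The theorem applies equally to $D_s^{(*)}\eta$, $D_s^{(*)}\eta'$ and $D_s^{(*)}\phi$. It also allows a Gaussian form factor at the pair-creation vertex, which only changes $b$, $h$ and $\delta$.

For the $2D$ states we can say more. Let $r_1$ be the node of $\psi$, and define
\begin{align}
G_0&=\int_0^\infty\psi\,r^6e^{-b^2r^2/2}dr,\nonumber\\
G_1&=\int_0^\infty\psi\,r^6(7\kappa+b^2r^2)e^{-b^2r^2/2}dr .
\end{align}

\begin{theorem}\label{t3}
For a $2D$ Cornell parent and two Gaussian ground-state daughters, exactly one of the following holds.

(i) $G_0<0$. The $P$ wave has two zeros and the $F$ wave has one, with $P_1<P_F<P_2$.

(ii) $G_0\ge0>G_1$. Each wave has one zero, with $P_F<P_1$.

(iii) $G_1\ge0$. The $P$ wave has one zero and the $F$ wave has none.

In particular, the two waves have no common zero in $P>0$. An $F$-wave zero requires $br_1<3$, and it satisfies
\begin{equation}
P_F<\frac9{2hr_1}.
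\label{loc}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Let $c$ change sign at $t_*$. Then $c$ has the sign of $t-t_*$, since otherwise $e^{t_*r^2}\psi$ would increase with $r$ and have no node. The difference $\omega_*-\omega$, where $\omega_*=\omega(t_*)$, has the same sign. Consequently,
\begin{equation}
e^{\omega_*Q^2/2}\,w\quad\text{and}\quad-e^{\omega_*Q^2/2}\,w'/Q
\end{equation}
both increase strictly with $Q$ and tend to $+\infty$.

Their values at $Q=0$ are positive multiples of $G_0$ and $G_1$. So $w$ has a positive zero exactly when $G_0<0$, and $w'$ has one exactly when $G_1<0$. In the latter case $w'>0$ below the zero and $w'<0$ above it. Also, $\int c\,(\omega-\omega_*)x^{-7/2}dt<0$, so $G_0\le0$ implies $G_1<0$. The three cases are therefore exclusive.

The zeros of $A_-$ are the critical points of $Q^5w$, a function that vanishes at $0$ and at infinity. In case (i), Rolle's theorem gives one critical point on each side of the zero of $w$, and Theorem~\ref{t2} allows no more. We have $w'>0$ at the zero of $w$, and $w'=-5w/Q<0$ at the upper critical point. The zero of $w'$ lies between these two points.

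In cases (ii) and (iii), $w>0$. The number of critical points, with multiplicity, is then odd and at most two, so it is one. At that point $w'<0$, so any zero of $w'$ lies below it.

For the last statements, Lemma~\ref{l1} gives $c=\psi(0)(c_0-\partial_tc_0/r_1^2)$ with $c_0\ge0$. Put $k=\omega x^{-7/2}e^{-\omega Q^2/2}$. The integral in Eq.~(\ref{Aplus}) becomes $\psi(0)\int c_0(k+\partial_tk/r_1^2)\,dt$. Since $\omega x>1$,
\begin{equation}
\frac{\partial_tk}{k}>-\frac9x+\frac{Q^2}{x^2}\ge\max\Big\{-\frac{81}{4Q^2},-\frac9{b^2}\Big\}.
\end{equation}
The integral is therefore positive if $Qr_1\ge9/2$ or $br_1\ge3$. $\square$

The bounds of Theorem~\ref{t2} are attained for every $2D$ Cornell parent. To see this, note that the $1D$ function $\psi_0$ has a nonnegative weight and so decreases. By orthogonality,
\begin{equation}
\psi_0(r_1)\!\int\!\psi r^6dr=\!\int\!\psi\,[\psi_0(r_1)-\psi_0]\,r^6dr<0 .
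\end{equation}
Hence case (i) occurs for small $b$.

The bound (\ref{loc}) extends beyond Gaussian daughters. For $P\ge9/(2h_Cr_1)$, $A_+$ has the same sign for all $\beta_B$ and $\beta_C$. It therefore has no zero there for any daughters that are nonnegative superpositions of Gaussians. By Theorem~\ref{t1}, these include the exact Cornell ground states with $\epsilon>0$.

\subsection{$DK$, $D^*K$, $DK^*$ AND $D^*K^*$}

Table~\ref{tab1} and Theorem~\ref{t3} show that the $D^*K^*$ width of a $2D$ state never vanishes above threshold, for any mixing angle. The same is true of the $D^*K$ width of a $2^-$ state, unless it is a pure $j=3/2$ or $j=5/2$ state.

For $D_s(2^3D_3)$ there is a quantitative constraint. Label $DK$, $D^*K$ and $DK^*$ by $i=1,2,3$. Let $p_1>p_2>p_3$ be their decay momenta, and put $\Phi_i=p_i^7(E_BE_C)_i$.

\begin{theorem}\label{t4}
Suppose that $D$ and $D^*$ share $\beta_B$, and that $K$ and $K^*$ share $\beta_C$. Then for a $2^3D_3$ Cornell parent,
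\begin{equation}
\Gamma(D^*K)\le\max\{C_1\Gamma(DK),\,C_3\Gamma(DK^*)\},
\end{equation}
where $C_3=\Phi_2/\Phi_3$ and
\begin{equation}
C_1=\frac{4\Phi_2}{3\Phi_1}\exp\Big[\Big(\frac{h_B^2}{\beta_B^2}+\frac{h_C^2}{\beta_C^2}\Big)(p_1^2-p_2^2)\Big].
\end{equation}
\end{theorem}

\noindent\emph{Proof.} By Eq.~(\ref{Aplus}), $A_+$ is a constant times $P^3F(P^2)$, where
\begin{equation}
F(y)=\int_0^\infty c\,\omega\,x^{-7/2}e^{-\zeta y}dt,\qquad \zeta=\delta+\frac{h^2}{2x}.
\end{equation}
Let $\zeta_*=\zeta(t_*)$. As in the proof of Theorem~\ref{t3}, $e^{\zeta_*y}F(y)$ is increasing. Its modulus at $p_2^2$ is therefore at most the larger of its moduli at $p_1^2$ and $p_3^2$. Now use
\begin{equation}
0<2\zeta_*<2\delta+\frac{h^2}{b^2}=\frac{h_B^2}{\beta_B^2}+\frac{h_C^2}{\beta_C^2}
\end{equation}
and the last row of Table~\ref{tab1}. $\square$

The coefficients do not depend on $T$, $\alpha$, $\mu$ or $\gamma$. For an example, take the quark masses of Ref.~\cite{GYZ}, $(m_c,m_s,m_q)=(1.43,0.55,0.45)$ GeV, and any $\beta_B,\beta_C\ge0.4$ GeV. At the mass $3288$ MeV predicted in Ref.~\cite{NWZ},
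\begin{align}
\Gamma(D^{*0}K^+)\le\max\{&1.86\,\Gamma(D^0K^+),\nonumber\\
&1.91\,\Gamma(D^0K^{*+})\}.
\end{align}
At the mass $3469$ MeV used in Ref.~\cite{GYZ}, the coefficients are $2.21$ and $1.53$. The node can thus suppress $DK$ or $DK^*$ relative to $D^*K$, but not both.

In Ref.~\cite{GYZ}, the widths of $D_s(2^3D_3)$ in all three channels are at most $0.01$ MeV. We can check whether a node is responsible. For an SHO parent with parameter $\beta_A$, Eq.~(\ref{amps}) holds with
\begin{gather}
w=\Big(\frac{32\beta_A^7}{105\sqrt\pi\,x^7}\Big)^{1/2}(u_0-u_1Q^2)\,e^{-\omega Q^2/2},\nonumber\\
u_0=\frac{7(\beta_A^2-b^2)}{2x},\qquad u_1=\frac{\beta_A^2}{x^2},
\label{sho}
\end{gather}
where now $x=b^2+\beta_A^2$. The $F$-wave zero lies at $Q^2=2/\omega+u_0/u_1$.

The inputs of Ref.~\cite{GYZ} are $\gamma=7.85$ and $\beta=0.290$, $0.453$, $0.379$, $0.466$ and $0.322$ GeV for the parent, $D$, $D^*$, $K$ and $K^*$. They give $P_F=0.25$, $0.59$ and $0.77$ GeV in the three channels. These zeros lie far below the decay momenta, which are $1.168$, $1.082$ and $1.011$ GeV.

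Substituting the same inputs in Eqs.~(\ref{PF}) and (\ref{sho}) gives Table~\ref{tab2}. The first five rows reproduce the published values, and the last four correct them. The discrepancy can also be seen within Ref.~\cite{GYZ}. Its two $2^-$ entries for $D^{*0}K^+$ imply $\mathcal F=3(50.30)-2(35.95)=79$ MeV. A $2^3D_3$ state of the same mass would then have a $D^{*0}K^+$ width of $45$ MeV.

\begin{table}[t]
\caption{Widths in MeV for an SHO parent with the inputs of Ref.~\cite{GYZ}. The parent masses are $3383$, $3429.5$ and $3469$ MeV for $J=1$, $2$ and $3$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcc}
Decay&Eq.~(\ref{sho})&Ref.~\cite{GYZ}\\\hline
$2^3D_1\to D^{*0}K^+$&3.9&3.91\\
$2^1D_2\to D^{*0}K^+$&50.3&50.30\\
$2^3D_2\to D^{*0}K^+$&35.9&35.95\\
$2^1D_2\to D^0K^{*+}$&23.6&23.57\\
$2^3D_2\to D^0K^{*+}$&20.4&20.41\\\hline
$2^3D_1\to D^0K^+$&5.0&0.23\\
$2^3D_3\to D^0K^+$&55.5&0.00\\
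$2^3D_3\to D^{*0}K^+$&54.5&0.00\\
$2^3D_3\to D^0K^{*+}$&25.4&0.01
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{$D_2^*(2460)$ AND $D(2750)$}

Let $B$ be a nodeless SHO state with orbital momentum $\ell$ and $J=\ell+1$. For $\ell=1$ this is $D_2^*(2460)$, and for $\ell=2$ it is $D(2750)$ in the $1^3D_3$ assignment. Angular momentum and parity allow only the wave $\ell+1$ in $2^3D_1\to BK$. One spin configuration therefore determines the amplitude.

Take the parent with $J_z=1$ and $B$ with $J_z=\ell+1$. Both quark spins in $B$ are then up. The overlap acquires the factor $[\bm e\cdot(\bm p-h_B\bm P)]^\ell$, with $\bm e=(1,-i,0)$. We generate this factor from $e^{\tau\bm e\cdot(\bm p-h_B\bm P)}$.

Since $\bm e^2=0$, the exponential shifts the center of the Gaussian to $\bm Q'=\bm Q+\tau b^2\bm e$ and supplies a factor $e^{-\tau(h_B-h)\bm e\cdot\bm P}$. Since $\langle\uparrow|\bm\sigma\cdot\bm e=0$, we may replace $\bm P$ by $\bm Q'/h$ in the vertex. What remains is the $j=3/2$ overlap of Eq.~(\ref{Aminus}) at $\bm Q'$. It is proportional to $Q'_z\int c_\xi x^{-5/2}e^{-Q'^2/2x}dt$.

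Now $Q'_z=Q_z$ and $Q'^2=Q^2+2\tau b^2\bm e\cdot\bm Q$. The coefficient of $\tau^\ell$ gives the amplitude
\begin{align}
\mathcal M\propto{}&P_z(\bm e\cdot\bm P)^\ell e^{-\delta P^2}\nonumber\\
&\times\int_0^\infty\frac{c_\xi}{x^{5/2}}\Big(h_B-h+\frac{hb^2}x\Big)^\ell e^{-Q^2/2x}dt .
\end{align}
The factor in parentheses is positive, and $c_\xi$ changes sign twice. The partial-wave amplitude is therefore not identically zero, and it has at most two zeros for every $\ell$. In particular, $2^3D_1\to D(1^3D_3)K$ is an allowed $F$-wave decay, although Table~9 of Ref.~\cite{GYZ} marks it as impossible.

\section{CONCLUSIONS AND DISCUSSIONS}

We have obtained exact results on the $^3P_0$ decays of radially excited mesons that hold for the whole family of Cornell potentials with levels above $V_0$. The Gaussian weight of a state has as many sign changes as the state has nodes. As a result, the two amplitudes into Gaussian ground-state mesons have at most $n$ and $n+1$ zeros. These counts were evident for an oscillator parent, and they now hold for linear confinement with a Coulomb term.

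For the $2D$ $D_s$ states, the signs of two integrals determine the number and the order of all the zeros. The $P$ and $F$ waves have no common zero, and the $F$-wave zero is bounded in terms of the node radius. The inequality of Theorem~\ref{t4} can be tested once the $3^-$ state is observed. With the inputs of Ref.~\cite{GYZ}, $DK$ and $D^*K$ are important modes of that state, each with a width of about $55$ MeV per charge mode.

The theorems assume a nonrelativistic, spin-independent Hamiltonian for the parent, and the zero counts assume oscillator daughters. They do not cover relativistic kinetic energies, screening or coupled channels. Decays to radially excited mesons such as $D(2600)$, and to excited kaons, have not been treated. The absolute widths still depend on the parameters, and those in Table~\ref{tab2} apply only to the stated inputs. Extending Theorem~\ref{t1} to a relativistic kinetic energy is the natural next problem.

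\end{document}
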